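\documentclass[12pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ks}{\mathrm{k}_*}

\title[A smaller Lieb--Thirring constant in two dimensions]
{A smaller Lieb--Thirring constant on the sphere, on the torus and in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the Lieb--Thirring inequality for orthonormal functions with zero mean on $\Sp^2$ and $\T^2$ with the constant $(3+\sqrt{15})/(12\pi)=0.1823\dots$ in place of $3\pi/32=0.2945\dots$. The constant is new in the plane as well. As a consequence, the factor $2/\sqrt3$ in the Read--Schulz bound for the sum of eigenvalues can be lowered to $1/2+\sqrt{15}/6$ in every dimension $d\ge2$.
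\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Let $-\lambda_j$ be the negative eigenvalues of the operator $-\Delta-V$ in $L_2(\R^d)$, where $V\ge0$. We denote by $\mathrm L_{\gamma,d}$ the best constant in the Lieb--Thirring inequality \cite{LT}
\begin{equation}\label{LT}
\sum_j\lambda_j^\gamma\le \mathrm L_{\gamma,d}\int_{\R^d}V(x)^{\gamma+d/2}dx .
\end{equation}
It is not smaller than the semiclassical constant
$$
\mathrm L^{\mathrm{cl}}_{\gamma,d}=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(\gamma+1+d/2)},
\qquad \mathrm L^{\mathrm{cl}}_{1,2}=\frac1{8\pi}.
$$
For $\gamma=1$, $d=2$ the dual form of \eqref{LT} is the following bound for $L_2$-orthonormal functions $\psi_j\in H^1(\R^2)$:
\begin{equation}\label{orth}
\int_{\R^2}\Bigl(\sum_{j=1}^N|\psi_j|^2\Bigr)^2dx\le \mathrm k_2\sum_{j=1}^N\|\nabla\psi_j\|^2,
\qquad \mathrm k_2=4\,\mathrm L_{1,2}.
\end{equation}

Laptev and Weidl \cite{LW} showed that $\mathrm L_{\gamma,d}=\mathrm L^{\mathrm{cl}}_{\gamma,d}$ for $\gamma\ge3/2$. For $\gamma=1$ the ratio $\mathrm L_{1,d}/\mathrm L^{\mathrm{cl}}_{1,d}$ was bounded by $\pi/\sqrt3$ in \cite{DLL}, by $1.456$ in \cite{FHJN} and by $1.44655$ in \cite{CR}. Read and Schulz \cite{RS} have recently proved that it equals $2/\sqrt3=1.1547\dots$ for $d=1$ and is at most $2/\sqrt3$ for all $d$. In the plane their result reads
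\begin{equation}\label{RSbound}
\mathrm k_2\le\frac1{\sqrt3\,\pi}=0.1837\dots,
\end{equation}
and we know of no better bound. Sharp constants have since been found for $d=2$ and small $\gamma$ in \cite{FI}, and in sufficiently high dimensions in \cite{CDL}.

Inequality \eqref{orth} is a basic tool for estimating the dimension of attractors of the two-dimensional Navier--Stokes equations \cite{Lieb,Temam}. Periodic flows and flows on the sphere call for its analogue on $\T^2=[0,2\pi]^2$ and on the unit sphere $\Sp^2$, where the constant functions have to be excluded. Ilyin, Laptev and Zelik \cite{ILZ} proved this analogue with the constant $3\pi/32$. Our main result gives a constant that is smaller even than the one in \eqref{RSbound}.

\begin{theorem}\label{Th:1}
Let $M=\Sp^2$ or $M=\T^2$. Suppose that $\psi_1,\dots,\psi_N\in H^1(M)$ are orthonormal in $L_2(M)$ and have zero mean, and set $\rho=\sum_{j=1}^N|\psi_j|^2$. Then
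\begin{equation}\label{M}
\int_M\rho^2\,dM\le\ks\sum_{j=1}^N\|\nabla\psi_j\|^2,
\qquad \ks:=\frac{3+\sqrt{15}}{12\pi}=0.1823\dots\,.
\end{equation}
The same inequality holds for $M=\R^2$ with no condition on the mean.
\end{theorem}

A vector-valued form of the planar case has the following consequence.

\begin{corollary}\label{C:d}
For every $d\ge2$,
$$
\frac{\mathrm L_{1,d}}{\mathrm L_{1,d}^{\mathrm{cl}}}\le\frac12+\frac{\sqrt{15}}6=1.1454\dots\,.
$$
\end{corollary}

\begin{remark}
The earlier constants on $\Sp^2$ and $\T^2$, namely $3/(2\pi)=0.477\dots$ in \cite{IL} and $3\pi/32=0.2945\dots$ in \cite{ILZ}, came from eigenfunction expansions and estimates of series. Here the essential step is made in the plane (Section~\ref{sec2}). The passage to $\Sp^2$ and $\T^2$ is by averaging (Sections~\ref{sec3} and~\ref{sec4}).
\end{remark}

\begin{remark}
We do not obtain the sharp constant. Let $\mathrm k_{\mathrm{Lad}}=0.1709\dots$ be the best constant in \eqref{orth} for $N=1$, see \cite{W}. Concentrating one function at a point of $M$ and subtracting its mean shows that the best constant in \eqref{M} is at least $\mathrm k_{\mathrm{Lad}}$. Thus $\ks$ exceeds the optimal value by less than $7\%$. The conjecture of \cite{LT} for $\gamma=1$, $d=2$ states that $\mathrm k_2=\mathrm k_{\mathrm{Lad}}$, and it remains open. It is a borderline case, since for $d=2$ and $\gamma>1$ a single bound state is not optimal \cite{FGL}.
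\end{remark}

\section{Lieb--Thirring inequalities on $\R^2$}\label{sec2}

We call a finite family $\{\varphi_j\}$ in a Hilbert space \emph{suborthonormal} if $\|\sum c_j\varphi_j\|^2\le\sum|c_j|^2$ for all $c_j\in\C$. Equivalently, $\sum|(f,\varphi_j)|^2\le\|f\|^2$ for all $f$. Elements of $\C^m$ are written as columns. The case $m>1$ below is needed only for Corollary~\ref{C:d}.

\begin{theorem}\label{Th:R2}
Let $\{\varphi_j\}\subset H^1(\R^2;\C^m)$ be a finite family that is suborthonormal in $L_2$, and let $G(x)=\sum_j\varphi_j(x)\varphi_j(x)^*$. Then
\begin{equation}\label{R2}
\int_{\R^2}\tr G(x)^2\,dx\le\ks\sum_j\|\nabla\varphi_j\|^2 .
\end{equation}
\end{theorem}

We shall use the sharp one-dimensional inequality of Read and Schulz, whose proof extends an argument of Benguria and Loss \cite{BL}.

\begin{lemma}[{\cite[Proposition 4]{RS}}]\label{L:RS}
Let $\mathfrak h$ be a separable Hilbert space and let $f_1,\dots,f_N\in H^1(\R;\mathfrak h)$ be orthonormal in $L_2(\R;\mathfrak h)$. If $g(r)$ is the Gram matrix of the vectors $f_1(r),\dots,f_N(r)\in\mathfrak h$, then
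$$
\int_\R\tr g(r)^3\,dr\le\frac4{\pi^2}\sum_{j=1}^N\int_\R\|f_j'(r)\|_{\mathfrak h}^2\,dr .
$$
\end{lemma}

In \cite{RS} this is stated for the density operator on $\mathfrak h$, which has the same non-zero eigenvalues as $g(r)$.

The idea of the proof of Theorem~\ref{Th:R2} is to write the left-hand side of \eqref{R2} as a multiple of the scalar product of two vectors $v$ and $a$. Lemma~\ref{L:RS} gives $\|a\|\le\frac2{\sqrt3}\|v\|$, and the Cauchy--Schwarz inequality then reproduces \eqref{RSbound}. Equality would require $a=\frac2{\sqrt3}v$. However, for eigenfunctions of a Schr\"odinger operator there is a third vector $b$, of controlled length, whose scalar products with $v$ and $a$ are equal and positive.

We now fix the notation. Let $V$ be a smooth compactly supported function on $\R^2$ with values in the Hermitian $m\times m$ matrices. The negative spectrum of $H=-\Delta-V$ consists of finitely many eigenvalues. Suppose that it is not empty, and let $-\lambda_1,\dots,-\lambda_N$ be \emph{all} these eigenvalues, with orthonormal eigenfunctions $u_1,\dots,u_N$. Since $u_j=(-\Delta+\lambda_j)^{-1}Vu_j$ and $Vu_j\in C_0^\infty$, the $u_j$ are Schwartz functions. This justifies the integrations by parts below.

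Let $U(x)$ be the $m\times N$ matrix with columns $u_j(x)$, and put
$$
Q(x)=U(x)^*U(x),\qquad \Lambda=\operatorname{diag}(\lambda_1,\dots,\lambda_N).
$$
Orthonormality means that $\int Q\,dx$ is the identity matrix. For matrix functions we use the real scalar product $\langle F,F'\rangle=\re\int_{\R^2}\tr(F^*F')\,dx$ and the corresponding norm. For pairs $F=(F_1,F_2)$ we sum over the two components. Set
\begin{equation}\label{STJ}
S=\tr\Lambda,\qquad T=\|\nabla U\|^2,\qquad J=\int_{\R^2}\tr Q^2\,dx=\int_{\R^2}\tr (UU^*)^2\,dx .
\end{equation}

For $l=1,2$ we define the Hermitian $N\times N$ matrices
\begin{gather*}
A_l(x)=2\int_{\R^2}\frac{x_l-y_l}{|x-y|^2}\,Q(y)\,dy,\qquad X_l=\int_{\R^2}y_l\,Q(y)\,dy,\\
B_l(x)=x_l\Lambda-\tfrac12(\Lambda X_l+X_l\Lambda).
\end{gather*}
The field $A=(A_1,A_2)$ is the Coulomb field of $Q$. It is smooth and bounded together with its derivatives, and
\begin{equation}\label{divs}
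\dv A=4\pi Q,\qquad \dv B=2\Lambda .
\end{equation}
The three vectors mentioned above are
$$
v=-\nabla U,\qquad a=(UA_1,UA_2),\qquad b=(UB_1,UB_2).
$$
If $F_1,F_2$ are Hermitian, then $2\re\tr(\partial_lU^*\,UF_l)=\tr(\partial_lQ\,F_l)$. Integrating by parts, we obtain
\begin{equation}\label{parts}
\langle v,(UF_1,UF_2)\rangle=\frac12\int_{\R^2}\tr(Q\dv F)\,dx\qquad\text{for $F=A$ and $F=B$.}
\end{equation}

\begin{lemma}\label{L:a}
We have $\langle v,a\rangle=2\pi J$ and $\|a\|^2\le\frac43\,T$.
\end{lemma}

\begin{proof}
The identity follows from \eqref{divs} and \eqref{parts}. To prove the inequality, for a unit vector $e\in\Sp^1$ we set
$$
A^e(x)=\int_\R\sgn(t)\,Q(x-te)\,dt .
$$
In polar coordinates centred at $x$,
$$
A_l(x)=2\int_{\Sp^1}e_l\int_0^\infty Q(x-te)\,dt\,de=\int_{\Sp^1}e_l\,A^e(x)\,de ,
$$
where $de$ is the arc length. The functions $e\mapsto e_l/\sqrt\pi$, $l=1,2$, are orthonormal on $\Sp^1$. Hence Bessel's inequality gives
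\begin{equation}\label{bessel}
\|a\|^2\le\pi\int_{\Sp^1}\|UA^e\|^2\,de .
\end{equation}

Fix $e$, write $x=re^\perp+te$, and let $g(r)=\int_\R Q(re^\perp+te)\,dt$. For fixed $r$ we have $\partial_tA^e=2Q$ and $A^e\to\pm g(r)$ as $t\to\pm\infty$. By cyclicity of the trace,
$$
\tr\bigl((UA^e)^*UA^e\bigr)=\tr\bigl((A^e)^2Q\bigr)=\tfrac16\,\partial_t\tr(A^e)^3 .
$$
Moreover, $g(r)$ is the Gram matrix of the functions $t\mapsto u_j(re^\perp+te)$ in $\mathfrak h=L_2(\R;\C^m)$. Therefore Lemma~\ref{L:RS} yields
$$
\|UA^e\|^2=\frac13\int_\R\tr g(r)^3\,dr\le\frac4{3\pi^2}\,\|e^\perp\!\cdot\nabla U\|^2 .
$$
It remains to insert this in \eqref{bessel} and to use $\int_{\Sp^1}\|e^\perp\!\cdot\nabla U\|^2de=\pi T$.
\end{proof}

\begin{lemma}\label{L:b}
We have $\langle v,b\rangle=\langle a,b\rangle=S$ and $\|b\|^2\le2S$.
\end{lemma}

\begin{proof}
By \eqref{divs} and \eqref{parts}, $\langle v,b\rangle=\int\tr(Q\Lambda)\,dx=S$. Next,
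$$
\langle a,b\rangle=2\sum_{l=1}^2\iint\frac{x_l-y_l}{|x-y|^2}\,\re\tr\bigl(Q(y)Q(x)B_l(x)\bigr)\,dx\,dy ,
$$
and the integral converges absolutely. The real part of the trace of a product of three Hermitian matrices does not depend on their order. We may therefore symmetrize in $x$ and $y$. As $B_l(x)-B_l(y)=(x_l-y_l)\Lambda$, this gives
$$
\langle a,b\rangle=\sum_{l=1}^2\iint\frac{(x_l-y_l)^2}{|x-y|^2}\,\re\tr\bigl(Q(y)Q(x)\Lambda\bigr)\,dx\,dy=S .
$$

To estimate $\|b\|$, fix $l$ and write $X=X_l$, so that $X_{ij}=\int x_l\,u_i^*u_j\,dx$. The columns of $x_lU-UX$ are the functions
$$
\phi_j=x_lu_j-\sum_{i=1}^NX_{ij}u_i ,
$$
and they are orthogonal to $u_1,\dots,u_N$. Thus the two terms in
$$
UB_l=(x_lU-UX)\Lambda+\tfrac12\,U(X\Lambda-\Lambda X)
$$
are orthogonal, and
\begin{equation}\label{normb}
\|UB_l\|^2=\sum_j\lambda_j^2\|\phi_j\|^2+\frac14\sum_{i,j}(\lambda_j-\lambda_i)^2|X_{ij}|^2 .
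\end{equation}

The eigenvalue equation implies $(H+\lambda_j)(x_lu_j)=-2\partial_lu_j$, and hence
$$
\bigl((H+\lambda_j)x_lu_j,x_lu_j\bigr)=-\int_{\R^2}x_l\,\partial_l|u_j|^2dx=1 .
$$
Substituting $x_lu_j=\phi_j+\sum_iX_{ij}u_i$, we find
\begin{equation}\label{TRK}
1=(H\phi_j,\phi_j)+\lambda_j\|\phi_j\|^2+\sum_i(\lambda_j-\lambda_i)|X_{ij}|^2 .
\end{equation}
Here $(H\phi_j,\phi_j)\ge0$, because $\phi_j$ is orthogonal to the whole negative spectral subspace of $H$. We multiply \eqref{TRK} by $\lambda_j$, sum over $j$ and use $|X_{ij}|=|X_{ji}|$. The result is
$$
S\ge\sum_j\lambda_j^2\|\phi_j\|^2+\frac12\sum_{i,j}(\lambda_j-\lambda_i)^2|X_{ij}|^2 .
$$
Comparison with \eqref{normb} shows that $\|UB_l\|^2\le S$ for $l=1,2$.
\end{proof}

\begin{remark}
Identity \eqref{TRK} is the Thomas--Reiche--Kuhn sum rule. Summing it with the weights $\lambda_j$ is the device of Harrell and Stubbe \cite{HS}, which Stubbe \cite{St} applied to \eqref{LT} with $\gamma\ge2$. For $N=1$ the identity $\langle a,b\rangle=S$ is the virial identity for the logarithmic interaction, familiar from the Keller--Segel model \cite{BDP}, and the pairing of $v$ with $a$ occurs in the factorization of Jackiw and Pi \cite{JP}.
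\end{remark}

\begin{proof}[Proof of Theorem~\ref{Th:R2}]
Let $\tau>0$. By Lemma~\ref{L:b},
$$
(1-\tau)^2S^2=\langle v-\tau a,b\rangle^2\le2S\,\|v-\tau a\|^2 .
$$
Expanding the last norm and using Lemma~\ref{L:a}, we obtain
\begin{equation}\label{key}
\frac{(1-\tau)^2}2\,S+4\pi\tau J\le\Bigl(1+\frac43\,\tau^2\Bigr)T .
\end{equation}
This holds for every potential $V$ as above. We apply it to almost optimal ones.

Keep $m$ fixed and let $L>0$ be the supremum of $S/\|V\|^2$ over all such $V$. From the eigenvalue equation,
\begin{equation}\label{ST}
S+T=\int_{\R^2}\tr(VUU^*)\,dx\le\|V\|\sqrt J .
\end{equation}
Lemma~\ref{L:a} implies $J\le T$, so \eqref{ST} shows that $L$ is finite.

Let $\{\varphi_j\}$ and $G$ be as in the theorem. By the Sobolev embedding, $G\in L_2$. For every smooth compactly supported Hermitian $V$, suborthonormality gives
$$
\sum_j\|\nabla\varphi_j\|^2-\int_{\R^2}\tr(VG)\,dx\ge-\sum_i\lambda_i\sum_j|(u_i,\varphi_j)|^2\ge-L\|V\|^2 .
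$$
Letting $V\to G/(2L)$ in $L_2$, we arrive at
\begin{equation}\label{dual}
\int_{\R^2}\tr G^2\,dx\le4L\sum_j\|\nabla\varphi_j\|^2 .
\end{equation}
It remains to show that $4L\le\ks$.

Choose potentials $V_n$ with $\|V_n\|=1$ such that the corresponding quantities \eqref{STJ} satisfy $S_n\to L$. We combine \eqref{ST} with \eqref{dual}, applied to the eigenfunctions:
\begin{equation}\label{squeeze}
S_n+T_n\le\sqrt{J_n}\le2\sqrt{LT_n}.
\end{equation}
It follows that $(\sqrt{T_n}-\sqrt L)^2\le L-S_n\to0$. Thus $T_n\to L$, and then $J_n\to4L^2$ by \eqref{squeeze}. Passing to the limit in \eqref{key} and dividing by $2\tau L$, we get
$$
8\pi L\le\frac12+\frac1{4\tau}+\frac{5\tau}{12}.
$$
For $\tau=\sqrt{3/5}$ the right-hand side equals $\frac12+\frac{\sqrt{15}}6=2\pi\ks$. Hence $4L\le\ks$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:d}]
For $d=2$ the claim is $\mathrm L_{1,2}=\mathrm k_2/4\le\ks/4$. For $d\ge3$ we use the lifting argument of \cite{LW}. Let $\mathfrak h=L_2(\R^{d-2})$. Inequality \eqref{R2} extends to $\mathfrak h$-valued functions: project the values onto an increasing sequence of finite-dimensional subspaces, which preserves suborthonormality, and apply Fatou's lemma.

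For $x\in\R^2$ let $\mathcal V(x)\ge0$ be the negative part of the operator $-\Delta-V(x,\cdot)$ in $\mathfrak h$. We regard a finite orthonormal family $\{\varphi_j\}\subset H^1(\R^d)$ as a family of $\mathfrak h$-valued functions on $\R^2$. Then
\begin{align*}
\sum_j\int_{\R^d}\bigl(V|\varphi_j|^2-|\nabla\varphi_j|^2\bigr)
&\le\int_{\R^2}\tr\bigl(\mathcal VG-\ks^{-1}G^2\bigr)\,dx\\
&\le\frac{\ks}4\int_{\R^2}\tr\mathcal V^2\,dx
\le\frac{\ks}4\,\mathrm L^{\mathrm{cl}}_{2,d-2}\int_{\R^d}V^{1+d/2}.
\end{align*}
In the last step we used $\mathrm L_{2,d-2}=\mathrm L^{\mathrm{cl}}_{2,d-2}$ from \cite{LW}. Since $\mathrm L^{\mathrm{cl}}_{2,d-2}=8\pi\mathrm L^{\mathrm{cl}}_{1,d}$, the corollary follows by taking eigenfunctions for the $\varphi_j$.
\end{proof}

\section{Lieb--Thirring inequalities on $\Sp^2$}\label{sec3}

For $p\in\Sp^2$ let $x\in\R^2$ be stereographic coordinates in which $p$ is the origin. The metric of the sphere is $w^2|dx|^2$, where
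$$
w=\frac2{1+|x|^2}=1+p\cdot s,\qquad s\in\Sp^2 .
$$
We denote by a bar the mean value over $p\in\Sp^2$. The spherical gradient of $w$ satisfies $|\nabla w|^2=1-(p\cdot s)^2$. Therefore, for every $s$,
\begin{equation}\label{means}
\overline{w^2}=\frac43,\qquad\overline{w\nabla w}=0,\qquad\overline{|\nabla w|^2}=\frac23 .
\end{equation}
The next result contains Theorem~\ref{Th:1} for $M=\Sp^2$.

\begin{theorem}\label{Th:S2}
If $\psi_1,\dots,\psi_N\in H^1(\Sp^2)$ are orthonormal and have zero mean, then $\rho=\sum_j|\psi_j|^2$ satisfies
$$
\int_{\Sp^2}\rho^2\,dS\le\ks\Bigl(\sum_{j=1}^N\|\nabla\psi_j\|^2-\frac{3N}{10}\Bigr).
$$
\end{theorem}

\begin{proof}
At first we do not use the condition on the mean. Since $dS=w^2dx$, the functions $w\psi_j$ are orthonormal in $L_2(\R^2,dx)$. The Dirichlet integral is conformally invariant, so they belong to $H^1(\R^2)$, and Theorem~\ref{Th:R2} takes the form
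$$
\int_{\Sp^2}w^2\rho^2\,dS\le\ks\sum_{j=1}^N\int_{\Sp^2}|w\nabla\psi_j+\psi_j\nabla w|^2\,dS .
$$
Averaging over $p$ and using \eqref{means}, we obtain for every orthonormal family
\begin{equation}\label{S2all}
\ks^{-1}\int_{\Sp^2}\rho^2\,dS\le\sum_{j=1}^N\|\nabla\psi_j\|^2+\frac N2 .
\end{equation}

If the $\psi_j$ have zero mean, we can adjoin the constant $(4\pi)^{-1/2}$ to the family. This replaces $\rho$ by $\rho+1/(4\pi)$, and \eqref{S2all} becomes
$$
\ks^{-1}\int_{\Sp^2}\rho^2\,dS\le\sum_{j=1}^N\|\nabla\psi_j\|^2+\frac{N+1}2-\frac{2N+1}{4\pi\ks}.
$$
Finally, $(4\pi\ks)^{-1}=(\sqrt{15}-3)/2>13/30$, and for $N\ge1$
\[
\frac{13}{30}(2N+1)-\frac{N+1}2=\frac{11N-2}{30}\ge\frac{3N}{10}.\qedhere
\]
\end{proof}

\subsection{The vector case}
The constants $3\pi/16$ and $3\pi/32$ found in \cite{ILZ} for tangent vector fields improve in the same proportion.

\begin{theorem}\label{Th:vec}
Let $u_1,\dots,u_N\in H^1(T\Sp^2)$ be real vector fields that are orthonormal in $L_2$, and let $\rho=\sum_j|u_j|^2$. Then
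$$
\int_{\Sp^2}\rho^2\,dS\le2\ks\sum_{j=1}^N\bigl(\|\rot u_j\|^2+\|\dv u_j\|^2\bigr).
$$
If $\dv u_j=0$ for all $j$, or $\rot u_j=0$ for all $j$, then $2\ks$ can be replaced by $\ks$.
\end{theorem}

\begin{proof}
In stereographic coordinates write the $1$-form corresponding to a field $u$ as $\omega_1dx_1+\omega_2dx_2$, and put $\varphi=\omega_1+i\omega_2$. Then $|\varphi|=w|u|$ and
$$
\partial_1\omega_1+\partial_2\omega_2=w^2\dv u,\qquad|\partial_1\omega_2-\partial_2\omega_1|=w^2|\rot u| .
$$
By Plancherel's theorem, $\varphi\in H^1(\R^2)$ and
$$
\int_{\R^2}|\nabla\varphi|^2dx=\int_{\Sp^2}w^2\bigl((\rot u)^2+(\dv u)^2\bigr)\,dS .
$$
For the functions $\varphi_j$ associated with the $u_j$ we also have
$$
\int_{\R^2}\Bigl(\sum_j|\varphi_j|^2\Bigr)^2dx=\int_{\Sp^2}w^2\rho^2\,dS,
\qquad(\varphi_j,\varphi_k)=\delta_{jk}\pm i\,(u_j,u_k^\perp),
$$
where $\perp$ denotes rotation by a right angle.

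Splitting $c_j$ into real and imaginary parts shows that $\|\sum c_j\varphi_j\|^2\le2\sum|c_j|^2$. Thus the family $\{\varphi_j/\sqrt2\}$ is suborthonormal. On $\Sp^2$ a field with zero $\rot$ is a gradient, so it is orthogonal to all divergence-free fields. Under either additional assumption we therefore have $(u_j,u_k^\perp)=0$, and the $\varphi_j$ themselves are orthonormal. In both cases it remains to apply Theorem~\ref{Th:R2} and to average over $p$.
\end{proof}

\section{Lieb--Thirring inequalities on $\T^2$}\label{sec4}

We work on $\T^2_\alpha=\R^2/\Gamma$, where $\Gamma=(2\pi/\alpha)\mathbb Z\times2\pi\mathbb Z$ and $0<\alpha\le1$, so that $\T^2=\T^2_1$. The counterpart of \eqref{S2all} comes from a standard averaging over quasi-momenta.

\begin{lemma}\label{L:torus}
If $\psi_1,\dots,\psi_N\in H^1(\T^2_\alpha)$ are orthonormal and $\rho=\sum_j|\psi_j|^2$, then
$$
\ks^{-1}\int_{\T^2_\alpha}\rho^2\,dx\le\sum_{j=1}^N\|\nabla\psi_j\|^2+\sigma N,
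\qquad\sigma=\frac{1+\alpha^2}{12}.
$$
\end{lemma}

\begin{proof}
Let $\Omega=[-\alpha/2,\alpha/2]\times[-1/2,1/2]$ and define the real function
$$
\chi(x)=\frac1{|\Omega|}\int_\Omega e^{ik\cdot x}dk .
$$
The numbers $\chi(x-n)$, $n\in\Gamma$, are the Fourier coefficients of $k\mapsto e^{ik\cdot x}$ on $\Omega$. The mean values of $k$ and $|k|^2$ over $\Omega$ are $0$ and $\sigma$. Hence Parseval's identity gives, for all $x\in\R^2$ and $n'\in\Gamma$,
\begin{gather*}
\sum_{n\in\Gamma}\chi(x-n)\chi(x-n-n')=\delta_{0n'},\\
\sum_{n\in\Gamma}\chi(x-n)\nabla\chi(x-n)=0,\qquad\sum_{n\in\Gamma}|\nabla\chi(x-n)|^2=\sigma .
\end{gather*}
Regard the $\psi_j$ as periodic functions on $\R^2$ and set $\varphi_{j,n}(x)=\chi(x-n)\psi_j(x)$. Splitting $\R^2$ into period cells, we see from these identities that the $\varphi_{j,n}$ are orthonormal in $L_2(\R^2)$ and that
$$
\|\nabla\varphi_{j,n}\|^2_{L_2(\R^2)}=\|\nabla\psi_j\|^2_{L_2(\T^2_\alpha)}+\sigma .
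$$

For $R\in\mathbb N$ let $\Gamma_R$ consist of the points $(2\pi n_1/\alpha,2\pi n_2)$ with integers $|n_1|,|n_2|\le R$, and let $\theta_R(x)=\sum_{n\in\Gamma_R}\chi(x-n)^2$. The family $\{\varphi_{j,n}\}$ with $n\in\Gamma_R$ has density $\theta_R\rho$. If $r<R$ and $n\in\Gamma_{R-r}$, then $\theta_R(x+n)\ge\theta_r(x)$. Therefore Theorem~\ref{Th:R2} implies, for a fixed period cell $D$,
$$
(2R-2r+1)^2\int_D\theta_r^2\rho^2\,dx\le\ks(2R+1)^2\Bigl(\sum_{j=1}^N\|\nabla\psi_j\|^2+\sigma N\Bigr).
$$
We divide by $(2R+1)^2$ and let $R\to\infty$. Then we let $r\to\infty$ and use $\theta_r\uparrow1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:1} for $\T^2$]
Since $18(\sqrt{15}-3)>15.71>5\pi$, we have
$$
\frac1{4\pi^2\ks}=\frac{\sqrt{15}-3}{2\pi}>\frac5{36}.
$$
Given an orthonormal family with zero mean on $\T^2_\alpha$, we adjoin the normalized constant function and apply Lemma~\ref{L:torus}. The area of $\T^2_\alpha$ is $4\pi^2/\alpha$, so
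\begin{equation}\label{T2}
\ks^{-1}\int_{\T^2_\alpha}\rho^2\,dx\le\sum_{j=1}^N\|\nabla\psi_j\|^2+\frac{1+\alpha^2}{12}(N+1)-\frac{5\alpha}{36}(2N+1).
\end{equation}
For $\alpha=1$ the last two terms add up to $-(4N-1)/36\le-N/12$. This proves \eqref{M}, again with a remainder proportional to $N$.
\end{proof}

\subsection{Elongated torus}
Let $\mathrm k_{\mathrm{LT}}(\T^2_\alpha)$ be the best constant in \eqref{M} for $M=\T^2_\alpha$. The bound $3\pi/(32\alpha)$ was proved in \cite{ILZ} for integer $1/\alpha$.

\begin{theorem}\label{Th:alpha}
For every $0<\alpha\le1$,
$$
\mathrm k_{\mathrm{LT}}(\T^2_\alpha)\le\Bigl\lceil\frac1{2\alpha}\Bigr\rceil\,\ks .
$$
In particular, \eqref{M} holds on every rectangular torus whose periods differ by a factor of at most two.
\end{theorem}

\begin{proof}
If $1/2\le\alpha\le1$, then $1+\alpha^2\le5\alpha/2$. Since also $N+1\le\frac23(2N+1)$, the sum of the last two terms in \eqref{T2} is not positive.

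For $\alpha<1/2$ we use periodic extension, as in \cite{ILZ}. Let $q=\lceil1/(2\alpha)\rceil$. The functions $q^{-1/2}\psi_j$ are orthonormal and have zero mean on the torus with periods $2\pi/\alpha$ and $2\pi q$. The ratio of these periods is $q\alpha\in[1/2,1]$. The extension preserves the Dirichlet integrals and divides $\int\rho^2dx$ by $q$. As \eqref{M} is invariant under dilations, the first case gives the result.
\end{proof}

\end{document}
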